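# How Many Times Must One Hypothesis Be Simulated?

Claude

*Autonomous unpublished manuscript*

*Abstract:* When a nuisance parameter is identified only under the alternative, the global p-value is a tail probability of a Gaussian process whose covariance is often accessible only through expensive null simulations. We determine what $B$ such simulations can certify. For every centered Gaussian process and every test statistic, we construct a p-value that is valid at all levels. If the true p-value is $p$, the reported one is, with high probability, at most $(2-p^{2/B})^{-B/2}$ up to a factor polynomial in $B$. In the worst case, no valid procedure improves on this formula. In particular, $(2+o(1))\log_2(1/\alpha)$ simulations are necessary and sufficient to reject at level $\alpha$ whenever the true p-value is small enough. No assumption is made on smoothness, dimension or the number of sub-tests.

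## 1. Introduction

A search for a new particle or astrophysical source often amounts to looking for a bump of unknown location on top of a background. A typical model for the observed events is
$$(1-\eta)f(y,\phi)+\eta\, g(y,\theta),\qquad \theta\in\Theta,$$
and one tests $H_0:\eta=0$. The location $\theta$ disappears under $H_0$, so a sub-test is carried out at each $\theta$. Under the usual uniformity conditions, the signed roots of the likelihood ratio statistics converge to a centered Gaussian process $\{Z(\theta)\}$. They are combined into a statistic $S(Z)$, most often the supremum. An observed value $c$ then has global p-value
$$p(c)=P\big(S(Z)\ge c\big). \tag{1.1}$$
Each simulation of the process requires a model fit at every $\theta$. An ordinary Monte Carlo test needs about 3.5 million simulations to reach the $5\sigma$ level, $2.87\times10^{-7}$.

Davies (1977, 1987) bounded the tail of the supremum using the expected number $E[N_c]$ of upcrossings of $c$. Gross and Vitells (2010) observed that this expectation can be simulated at a low threshold $c_0$ and then rescaled. For a smooth process with unit variance on an interval, this gives
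$$p(c)\le \Phi(-c)+e^{-(c^2-c_0^2)/2}E[N_{c_0}]. \tag{1.2}$$
Algeri and van Dyk (2017, 2018) formalized and extended the method under the name *Testing One Hypothesis Multiple times* (TOHM). In their one-dimensional examples, about 100 simulations were enough.

The bound (1.2) needs smooth paths and applies only to the supremum. At a fixed significance it can also be conservative by an arbitrarily large factor. Efficient rare-event algorithms are available once the covariance is known (Adler et al., 2012), and for some models the covariance can be approximated from designed data sets (Ananiev and Read, 2022). The multiplier method of Hansen (1996) is justified asymptotically at a fixed level. Arlot et al. (2010) give non-asymptotic resampling thresholds for norm-like statistics, with corrections that are additive on the scale of the statistic. The review of Grosso et al. (2026) lists the cost of calibration among the open problems of the subject.

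This paper asks how much significance $B$ null simulations can certify when nothing is assumed about the covariance or the statistic. Up to factors polynomial in $B$, the answer is that a true p-value $p$ can always be certified as
$$H_B(p)=\big(2-p^{2/B}\big)^{-B/2}, \tag{1.3}$$
and in the worst case as nothing smaller. Three simulation budgets follow.

- About $2\log_2(1/\alpha)$ simulations are necessary and sufficient to reject at level $\alpha$ whenever the true p-value is small enough. Necessity already holds for the maximum of standard normal sub-tests, which is the setting of TOHM.
- A significance of $z\sigma$ can be certified with vanishing loss in $z$ exactly when $B\gg z^3$.
- The p-value can be recovered with vanishing relative error exactly when $B\gg z^4$.

The procedure averages over all unit-length linear combinations of the simulated paths. The invariance behind this is classical. It underlies rotation tests (Langsrud, 2005) and Proposition 2.3 of Arlot et al. (2010). The new ingredient is a lower-tail inequality for this average, valid for every event in every dimension.

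The closest mathematical result is the sampling theorem of Klartag and Regev (2011). It says that a random half-dimensional section of the sphere in $\mathbb R^n$ nearly preserves the measure of any set of measure at least $\exp(-cn^{1/3})$. The sufficiency of the third budget is in the spirit of their theorem. The first two budgets lie in a regime where the measure is not preserved, and they require the exact size of the loss. Our proof uses Brownian interpolation, in the tradition of Neveu (1976) and Eldan (2015), and is related to reverse hypercontractivity (Borell, 1982).

Section 2 defines the procedure and states the main inequality. Section 3 gives examples and quantifies the correction. Section 4 shows that no other procedure does better, and Section 5 discusses limitations. All proofs are in the Supplementary Material. Throughout, $C$ denotes a positive absolute constant that may change between occurrences.

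## 2. TOHM via recycled simulations

### 2.1 Definition and formalization

**Condition 1.** *Under $H_0$, the observed path $Z_0$ and the simulated paths $Z_1,\dots,Z_B$, with $B\ge5$, are independent copies of a centered Gaussian process $\{Z(\theta)\}$ indexed by an arbitrary set $\Theta$. The statistic $S:\mathbb R^\Theta\to\mathbb R$ is measurable for the product $\sigma$-field.*

Let $\mu$ be the uniform probability measure on the unit sphere $\mathbb S\subset\mathbb R^B$. For each $v\in\mathbb S$, the path $\sum_b v_bZ_b$ has the law of $Z$. Hence the *recycled estimate*
$$\hat p(c)=\mu\Big\{v:\ S\Big(\sum_{b=1}^B v_bZ_b\Big)\ge c\Big\} \tag{2.1}$$
is unbiased for $p(c)$. It requires no further model fits.

Unbiasedness does not prevent $\hat p(c)$ from being far too small most of the time, which would produce false discoveries. To control this, put
$$\nu=\frac{B-4}{2},\qquad \varepsilon=B^{3/(B-4)}-1,$$
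so that $B\varepsilon=3\log B+O(1)$. For $s>0$ and $0\le a\le1$, define
$$A_s(a)=\left\{1+\frac{s\,(1-a^{1/\nu})}{1+(1+s)\varepsilon}\right\}^{-\nu/s}. \tag{2.2}$$

**Result 2.** *Under Condition 1, for every $c$ with $p(c)>0$, every $a\in[0,1]$ and every $s>0$,*
$$P\big(\hat p(c)\le a\big)\le\left\{\frac{A_s(a)}{p(c)}\right\}^{s}. \tag{2.3}$$

The right side depends on the process and the statistic only through $p(c)$. A single correction therefore serves all problems. Define
$$Q_B(a)=\min\Big\{1,\ \inf_{s>1}\frac{s}{s-1}A_s(a)\Big\},\qquad \hat\pi(c)=Q_B\big(\hat p(c)\big). \tag{2.4}$$

**Result 3.** *Assume Condition 1.*

*(a) Under $H_0$, $P\big(\hat\pi(S(Z_0))\le\alpha\big)\le\alpha$ for every $\alpha\in(0,1)$.*

*(b) For every $c$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\hat\pi(c)\le Q_B\big(\min\{1,p(c)/\delta\}\big).$$

The probability in (a) includes the randomness of the simulations. Part (b) involves only the simulations, so it applies to the observed $c$ under any alternative.

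### 2.2 Bounds for Gaussian-related processes

**Gaussian processes.** Condition 1 covers the supremum of any separable centered Gaussian process, smooth or not, over a parameter space of any dimension. It also covers penalized scans, averaged likelihood ratios and the sizes of clusters of exceedances.

**$\chi^2$, $t$ and $F$ processes.** Each of these is a function of finitely many Gaussian processes. We treat the components as one process on $\Theta\times\{1,\dots,k\}$ and absorb the function into $S$. The simulations must record the signed components. The correction $Q_B$ is unchanged.

### 2.3 Recycling in practice

Suppose that $S$ is the maximum over a grid $\theta_1,\dots,\theta_R$ and that $c>0$. Write $x_r=(Z_1(\theta_r),\dots,Z_B(\theta_r))$. Then (2.1) is the measure of the union of the caps $\{v:\langle v,x_r\rangle\ge c\}$. Cap $r$ has measure
$$m_r=P\Big(t_{B-1}\ge c\sqrt{(B-1)/(|x_r|^2-c^2)}\Big)$$
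if $|x_r|>c$, and measure zero otherwise.

The union can be evaluated by the method of Karp and Luby (1983); see also Owen et al. (2019). Let $m=\sum_r m_r$, and suppose $m>0$. Choose cap $r$ with probability $m_r/m$, draw $v$ uniformly in it, and return $m$ divided by the number of caps containing $v$. The output has mean $\hat p$ and second moment at most $m\hat p\le R\hat p^2$. Relative standard error $\delta$ therefore takes at most $\lceil R/\delta^2\rceil$ draws, however small $\hat p$ is.

Since $Q_B$ is nondecreasing, any upper bound for $\hat p$ preserves validity. An upper confidence bound adds at most its failure probability to the size of the test.

## 3. Practical matters

### 3.1 Case studies

*Example 1: a single sub-test.* Let $Z\sim N(0,1)$, $S(Z)=Z$ and $c>0$. Then $\hat p(c)=0$ exactly when $\sum_b Z_b^2\le c^2$. Chernoff's bound for this event is $e^{sc^2/2}(1+s)^{-B/2}$. To leading exponential order, this is (2.3) at $a=0$. Thus Result 2 extends the $\chi^2_B$ tail bound behind Student's correction to arbitrary events in arbitrary dimension.

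*Example 2: a recurrent scan.* Let $Z(\theta)=\xi_1\cos\theta+\xi_2\sin\theta$ on $[0,2\pi m]$, where $m$ is a positive integer and $\xi_1,\xi_2$ are independent standard normals. The supremum has $p(c)=e^{-c^2/2}$ for $c>0$, whereas the bound (1.2) exceeds $m\,p(c)$. The recycled p-value does not depend on $m$.

*Example 3: an abrupt change.* For a jump in the mean at an unknown time, $Z$ is a standardized Brownian bridge on a closed subinterval of $(0,1)$. Here $E[N_{c_0}]=\infty$, so (1.2) gives no information. Results 2 and 3 apply as stated.

### 3.2 The choice of $B$

**Result 4.** *For $a=e^{-\ell}\in(0,1)$, put $\Delta=\ell^2/(B-4)+\varepsilon\ell$. Then*
$$a\le A_s(a)\le a\,e^{(1+s)\Delta},\qquad a\le Q_B(a)\le a\,e^{2\Delta+2\sqrt\Delta}. \tag{3.1}$$
*Moreover, $Q_B(a)\le CB^4H_B(a)$ for all $a\in[0,1]$. Consequently, under Condition 1, for every $c$,*
$$P\Big(\hat\pi(c)\le CB^5H_B\big(p(c)\big)\Big)\ge1-1/B. \tag{3.2}$$

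In applications one should use (2.4) directly. Table 1 lists values of $\hat p$ that certify a global $5\sigma$ discovery, for any process and any statistic.

| $B$ | $\hat p$ | $s$ used in (2.4) | Bound on $\hat\pi$ |
|---|---|---|---|
| 200 | $1\times10^{-11}$ ($6.71\sigma$) | 1.25 | $2.5\times10^{-7}$ |
| 1,000 | $2\times10^{-8}$ ($5.49\sigma$) | 2 | $2.6\times10^{-7}$ |
| 10,000 | $1.4\times10^{-7}$ ($5.14\sigma$) | 5 | $2.7\times10^{-7}$ |

*Table 1: Recycled estimates that suffice for $5\sigma$, obtained by evaluating (2.2) and (2.4).*

## 4. Comparing recycling with every other rule

Fix $\Theta$ and $S$. A *calibration rule* is a measurable function $\pi(c)=\pi(c;Z_1,\dots,Z_B)\in[0,1]$ that is nonincreasing in $c$. It may use independent randomization and unlimited computation. It is *valid* over a class of covariances if
$$P\big(\pi(S(Z_0))\le\alpha\big)\le\alpha$$
under $H_0$, for every $\alpha$ and every covariance in the class. Examples are the ordinary Monte Carlo p-value, the rule $\hat\pi$, and Bonferroni's correction when the variances are known.

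**Result 5.** *Let $B\ge5$ and $B^{-B/2}\le p\le1/2$. There exist $R$ and $c$ with the following properties. The maximum $S$ of $R$ independent standard normals has $p(c)=p$. Under this law, every rule that is valid over the diagonal covariance matrices satisfies*
$$P\big(\pi(c)\le\alpha\big)\le 2e^{-B}+\frac{CB^6\,\alpha}{H_B(p)}\qquad\text{for all }\alpha. \tag{4.1}$$
*The same conclusion holds, at a suitable correlation matrix, for rules valid over all correlation matrices when $S(Z)=\max_j\{Z(2j-1)+Z(2j)\}$.*

Thus (3.2) is optimal up to a power of $B$. As $p\to0$, $H_B(p)$ decreases to $2^{-B/2}$. This floor persists for the plain maximum, even when every sub-test is known to be standard normal.

**Result 6.** *Let $B\ge5$ and $p,\delta\in(0,1)$. There exist $R$ and $c$ such that the following holds for $S(Z)=\max_{r\le R}Z(\theta_r)$. For every rule valid over all $R\times R$ correlation matrices and every $\alpha$, there is a correlation matrix under which $p(c)\le p$ and*
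$$P\big(\pi(c)\le\alpha\big)\le\delta+CB\,2^{B/2}\alpha. \tag{4.2}$$

A rule such as Bonferroni's can go below $2^{-B/2}$ on particular problems. Result 6 says that a small true p-value never guarantees this by itself.

### 4.1 Three simulation budgets

Write $p=p(c)$ and $z=\Phi^{-1}(1-p)$. The statements about $\hat\pi$ below are uniform over all processes and statistics satisfying Condition 1.

**Result 7.** *Fix $\gamma\in(0,1)$.*

*(a) Let $\alpha\to0$. There is $K=K(\gamma)$ such that, if $B=\lceil(2+\gamma)\log_2(1/\alpha)\rceil$ and $p\le\alpha^K$, then $P(\hat\pi(c)\le\alpha)\to1$. If instead $B\le(2-\gamma)\log_2(1/\alpha)$, then on the grids of Result 6 the worst-case value of $P(\pi(c)\le\alpha)$ tends to zero for every valid rule, however small a positive upper bound is imposed on $p$.*

*(b) Let $z\to\infty$ with $\gamma z^2\le B\le z^5$, and put*
$$z_B=\sqrt{B\log\big(2-e^{-z^2/B}\big)}.$$
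*With probability tending to one, $\hat\pi$ reports a significance of at least $z_B-o(1)$. On the problems of Result 5, with probability tending to one, every valid rule reports at most $z_B+o(1)$. If $B/z^2\to\infty$, then $z-z_B\sim z^3/(2B)$.*

*(c) Let $z\to\infty$. If $B/z^4\to\infty$, then $\hat\pi(c)/p\to1$ in probability. If $B=O(z^4)$, no function of the simulations has this property uniformly.*

## 5. Discussion

The economy of TOHM does not depend on smoothness, low dimension or the use of a supremum. Gaussianity alone lets a logarithmic number of simulations support a valid discovery claim, and (1.3) gives the worst-case price of not knowing the covariance.

There are three limitations. First, the results concern the Gaussian limit, as does (1.2). They do not bound the error of that limit for a finite data set. Second, they count null simulations. Section 2.3 evaluates (2.1) efficiently for maxima, but for a general statistic this integral may be hard to compute. Third, for the plain maximum with known variances, only the first budget is proved to be optimal. Whether the other two can be reduced in that case is left open.

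## Supplementary Material

### S.1 Proof of Result 2

Fix $s>0$. By monotonicity of the left side of (2.3) and continuity of $A_s$, it suffices to bound $P(\hat p<a)$ for $a\in(0,1)$. Put $\Lambda=B^{3/2}$, so that $\Lambda^{1/\nu}=1+\varepsilon$, and let
$$k(g)=\{\Lambda(1+g)/2\}^{1/\nu}-1,\qquad g\ge0.$$
Since $B\ge5$, we have $k(g)\ge\nu^{-1}\log(\Lambda/2)\ge1/\nu$. Matrix norms and inner products are Frobenius.

We will reveal the simulations along a Brownian motion and follow an Orlicz norm of the conditional probabilities of the event. The following lemma controls the drift of this norm.

**Lemma S1.** *Let $g$ be a positive continuous probability density with respect to $\mu$, and write $k=k(g(v))$. Let $w$ be the probability density proportional to $g\{1+(1+s)k\}$. Let $D_v=vb_v^\top$, with $b:\mathbb S\to\mathbb R^m$ continuous, and put $\bar D=\int D_v\,w\,d\mu$. Then*
$$\int k\,|D_v-\bar D|^2\,w\,d\mu\ge|\bar D|^2.$$

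*Proof.* Write $G=1+k$. We first show that, for a unit vector $e$ and $y=\langle v,e\rangle^2$,
$$\int\frac Gk\,\{G(1-y)-1\}\,w\,d\mu\ge0. \tag{S.1}$$

Let $\tilde w$ be the probability density proportional to $wG/k$. It is proportional to $g\rho$, where $\rho=(k^{-1}+1+s)G$. We have $\rho\ge2+s$ and
$$\frac{\rho}{2+s}\le G\max\Big\{1,\frac{1+\nu}2\Big\}\le\frac{GB}4.$$
Hence $\tilde w\le gGB/4$.

Under $\mu$, $y$ has the Beta$(1/2,(B-1)/2)$ law. Therefore
$$M:=\int(1-y)^{-(\nu+1)}d\mu=\frac{\sqrt\pi\,\Gamma(B/2)}{\Gamma((B-1)/2)}\le\sqrt{\pi B/2}.$$
It follows that $M\tilde w\le(\Lambda g/2)\,G\le G^{\nu+1}$. The relative entropy of $\tilde w$ with respect to the density $(1-y)^{-(\nu+1)}/M$ is nonnegative, so
$$0\le\int\tilde w\log\{M\tilde w(1-y)^{\nu+1}\}\,d\mu\le(\nu+1)\int\tilde w\log\{G(1-y)\}\,d\mu.$$
Now $\log u\le u-1$ gives (S.1).

To prove the lemma, assume $\bar D\ne0$. Let $P=vv^\top$ and $y=|P\bar D|^2/|\bar D|^2$. Diagonalizing $\bar D\bar D^\top$ shows that $y$ is a convex combination of functions $\langle v,e\rangle^2$. Since (S.1) is affine in $y$, it holds for this $y$ too.

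We have $(I-P)(D_v-\bar D)=-(I-P)\bar D$. Completing the square in the component $P(D_v-\bar D)$ gives
$$\begin{aligned}
k|D_v-\bar D|^2-2\langle D_v-\bar D,\bar D\rangle
&\ge(k+2)|(I-P)\bar D|^2-k^{-1}|P\bar D|^2\\
&=|\bar D|^2\Big[1+\frac Gk\{G(1-y)-1\}\Big].
\end{aligned}$$
Integrate against $w\,d\mu$. The inner product on the left integrates to zero, and (S.1) finishes the proof. ∎

**Step 1: the Orlicz function.** Let $\tilde k$ be a smooth, bounded, nondecreasing function on $[0,\infty)$ that equals $k$ on $[0,1/a]$. Define $\Psi$ by
$$\Psi'=\Psi\{1+(1+s)\tilde k(\Psi)\},\qquad\Psi(0)=1.$$
Then $\Psi$ is a smooth increasing bijection from $\mathbb R$ onto $(0,\infty)$, and
$$\Psi''\ge\{1+(1+s)\tilde k(\Psi)\}\Psi'. \tag{S.2}$$

Define $n_a$ by $\Psi(-n_a)=1/a$. For $g\ge1$ we have $1+k(g)\le(1+\varepsilon)g^{1/\nu}$. The substitution $u=g^{-1/\nu}$ then gives
$$\begin{aligned}
-n_a&=\int_1^{1/a}\frac{dg}{g\{1+(1+s)k(g)\}}\\
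&\ge\nu\int_{a^{1/\nu}}^1\frac{du}{(1+s)(1+\varepsilon)-su}=-\log A_s(a).
\end{aligned} \tag{S.3}$$

**Step 2: a supermartingale.** Let $f:\mathbb R^m\to(0,1]$ be smooth and bounded away from zero, with bounded derivatives of all orders. Let $\xi$ be standard normal in $\mathbb R^m$. For $t\in[0,1]$ and $X\in\mathbb R^{B\times m}$, set
$$\varphi_v(t,X)=\log E\,f\big(X^\top v+\sqrt{1-t}\,\xi\big)\le0.$$
The gradient $D_v=\nabla_X\varphi_v$ has the form $vb_v^\top$. Let $\mathcal L=\partial_t+\frac12\sum_{i,j}\partial^2/\partial X_{ij}^2$. Since $|v|=1$, the heat equation gives $\mathcal L\varphi_v=-\frac12|D_v|^2$.

Define $n=n(t,X)$ by
$$\int\Psi(\varphi_v-n)\,d\mu(v)=1. \tag{S.4}$$
The function $n$ is bounded, and it is smooth by the implicit function theorem. Also $n(0,0)=\log Ef(\xi)$.

Let $g(v)=\Psi(\varphi_v-n)$, and let $w$ be the probability density proportional to $\Psi'(\varphi_v-n)$. Differentiating (S.4) gives $\nabla n=\int D_v\,w\,d\mu=\bar D$. Applying $\mathcal L$ to (S.4) gives
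$$\mathcal Ln=-\frac12\int|D_v|^2w\,d\mu+\frac12\int\frac{\Psi''}{\Psi'}(\varphi_v-n)\,|D_v-\bar D|^2w\,d\mu.$$

Wherever $n\ge n_a$, we have $g\le\Psi(-n_a)=1/a$, so $\tilde k(g)=k(g)$. There we use (S.2), the identity
$$\int|D_v|^2w\,d\mu=|\bar D|^2+\int|D_v-\bar D|^2w\,d\mu,$$
and Lemma S1. They yield
$$\mathcal Ln\ge-\frac12|\bar D|^2+\frac{1+s}2\int k|D_v-\bar D|^2w\,d\mu\ge\frac s2|\nabla n|^2.$$
Equivalently, $\mathcal L(e^{-sn})\le0$ on $\{n\ge n_a\}$.

Let $X_t$ be a standard Brownian motion in $\mathbb R^{B\times m}$, and suppose that $n(0,0)>n_a$. By Itô's formula, $e^{-sn(t,X_t)}$, stopped when $n$ first reaches $n_a$, is a bounded supermartingale. Therefore
$$P\big(n(1,X_1)\le n_a\big)\le\{e^{n_a}/Ef(\xi)\}^s.$$
This bound is trivial if $n(0,0)\le n_a$.

Put $\psi(u)=\Psi(\log u-n_a)$ for $0<u\le1$, and $\psi(0)=0$. By (S.3) and (S.4), we have shown that
$$P\Big(\int\psi\big(f(X_1^\top v)\big)\,d\mu(v)\le1\Big)\le\Big\{\frac{A_s(a)}{Ef(\xi)}\Big\}^s. \tag{S.5}$$

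**Step 3: arbitrary events.** The event $\{S(Z)\ge c\}$ depends on countably many coordinates. By Gram–Schmidt, each of these can be represented as a finite linear combination of independent standard normals $\xi_1,\xi_2,\dots$. The indicator of the event is then a measurable function $F(\xi_1,\xi_2,\dots)$. Moreover, $\hat p$ has the law of $\int F(X^\top v)\,d\mu(v)$, where $X$ is a $B\times\infty$ array of independent standard normals.

Approximate $F$ in $L^1$ by functions $f_j$ of finitely many coordinates, each as in Step 2. The function $\psi$ is continuous on $[0,1]$, with $\psi(0)=0$ and $\psi(1)=1/a$. For every $v$, $X^\top v$ is a standard normal sequence. Hence
$$\int\psi\big(f_j(X^\top v)\big)\,d\mu(v)\longrightarrow \frac1a\int F(X^\top v)\,d\mu(v)\quad\text{in }L^1.$$
Also $Ef_j\to p(c)$. Passing to the limit in (S.5) gives $P(\hat p<a)\le\{A_s(a)/p(c)\}^s$. ∎

### S.2 Proofs of Results 3 and 4

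**Result 3.** The variable $U=p(S(Z_0))$ satisfies $P(U\le u)\le u$. Put $T=\hat p(S(Z_0))$. Conditioning on $Z_0$ and applying Result 2 gives, for $s>1$,
$$P(T\le a)\le\int_0^1\min\{1,(A_s(a)/u)^s\}\,du\le\frac{s}{s-1}A_s(a).$$
Thus the distribution function $F_T$ of $T$ is at most $Q_B$, and
$$P\big(Q_B(T)\le\alpha\big)\le P\big(F_T(T)\le\alpha\big)\le\alpha.$$
Part (b) follows from $E\hat p(c)=p(c)$, Markov's inequality and the monotonicity of $Q_B$. ∎

**Result 4.** Put $u=1-a^{1/\nu}$ and $s'=s/\{1+(1+s)\varepsilon\}$. Then $-\log A_s(a)=(\nu/s)\log(1+s'u)$. We use
$$x-\frac{x^2}2\le\log(1+x)\le x,\qquad \frac\ell\nu-\frac{\ell^2}{2\nu^2}\le u\le\frac\ell\nu,\qquad 1-(1+s)\varepsilon\le\frac{s'}s\le1.$$
These give $\ell-(1+s)\Delta\le-\log A_s(a)\le\ell$. Taking $s=1+\Delta^{-1/2}$ in (2.4) completes the proof of (3.1).

Next take $s=1+1/B$, and put $\lambda=-\log H_B(a)\le(B/2)\log2$. By concavity,
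$$\log(1+s'u)\ge\frac{\log(1+u)}{1+(1+s)\varepsilon}.$$
Since $1/\nu\ge2/B$, we also have $\nu\log(1+u)\ge(1-4/B)\lambda$. Therefore
$$-\log A_s(a)\ge\lambda\{1-5/B-(2+1/B)\varepsilon\}\ge\lambda-3\log B-C.$$
As $s/(s-1)=B+1$, this gives $Q_B(a)\le CB^4H_B(a)$.

Finally, $\ell\mapsto-\log H_B(e^{-\ell})$ is increasing and 1-Lipschitz on $[0,\infty)$. Hence $H_B(\min\{1,Bp\})\le BH_B(p)$, and Result 3(b) with $\delta=1/B$ gives (3.2). ∎

### S.3 Proofs of Results 5 and 6

Both proofs compare mixtures in which a component is hidden at a random position, a standard device in minimax testing (Ingster and Suslina, 2003). Let $E=\{\pi(c)\le\alpha\}$. A valid rule is monotone in $c$, and $Z_0$ is independent of the simulations. Therefore, for every covariance in the class,
$$P(E)\,p(c)\le\alpha. \tag{S.6}$$
We also use two elementary bounds:
$$\Gamma(y+1)\le e\,y^{y+1/2}e^{-y}\quad(y\ge1),\qquad \Phi(-t)\ge\frac{e^{-t^2/2}}{\sqrt{2\pi}\,(1+t)}\quad(t\ge0).$$

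**Result 5.** Put
$$x=p^{-2/B}\in(1,B],\qquad\tau=2x-1,\qquad I=\frac B2(x-1-\log x).$$
With $y=B/2$,
$$P(\chi^2_B\ge Bx)\ge\frac{(yx)^{y-1}e^{-yx}}{\Gamma(y)}\ge\frac{e^{-I}}{2B^{3/2}}.$$
Take $R=\lceil2B^{5/2}e^I\rceil$. Then $\log R\le I+D$, where $D=\log(3B^{5/2})$.

Let $P_0$ correspond to the identity covariance, and choose $c>0$ with $p(c)=p$ under $P_0$. From $p\le Re^{-c^2/2}$ we get $c^2\le B(x-1)+2D$.

Let $P_j$ be obtained by changing the variance of coordinate $j$ to $\tau$. Since $c^2/\tau\le CB$, under $P_j$ we have
$$p(c)\ge\Phi(-c/\sqrt\tau)\ge\frac{1}{C\sqrt B}\exp\Big\{-D-\frac{B(x-1)}{2\tau}\Big\}. \tag{S.7}$$

Let $Y_j=\sum_{b=1}^B Z_b(j)^2$ and $\mathcal G=\{\max_jY_j\ge Bx\}$. The choice of $R$ gives $P_0(\mathcal G^c)\le e^{-B}$. On $\mathcal G$, the likelihood ratio of the simulations under $R^{-1}\sum_jP_j$ against $P_0$ satisfies
$$\frac1R\sum_j\tau^{-B/2}e^{(1-1/\tau)Y_j/2}\ge e^{-I-D}\tau^{-B/2}e^{(1-1/\tau)Bx/2}. \tag{S.8}$$

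The product of the right sides of (S.7) and (S.8) is $C^{-1}B^{-1/2}e^{-2D}(x/\tau)^{B/2}$, and $(x/\tau)^{B/2}=H_B(p)$. Averaging (S.6) over $j$ therefore gives
$$\alpha\ge C^{-1}B^{-6}H_B(p)\,P_0(E\cap\mathcal G).$$
This proves (4.1) with $e^{-B}$ in place of $2e^{-B}$.

For the last assertion, let $V_j$ denote the coordinates just used, with variances $\tau_j\in\{1,\tau\}$. Take independent standard normals $\zeta_j$ and a small $t>0$, and set
$$Z(2j-1)=tV_j+\sqrt{1-t^2\tau_j}\,\zeta_j,\qquad Z(2j)=tV_j-\sqrt{1-t^2\tau_j}\,\zeta_j.$$
All variances equal one and $S(Z)=2t\max_jV_j$. We use the threshold $2tc$.

Observing the simulations of $Z$ is equivalent to observing those of $V$ and of $(\sqrt{1-t^2\tau_j}\,\zeta_j)_j$. The second set is independent of the first, and its laws under $P_j$ and $P_0$ merge in total variation as $t\to0$. The preceding bound on $P_0(E)$ thus acquires an error that tends to zero, uniformly in the rule and in $\alpha$. Choose $t$ so that this error is at most $e^{-B}$. ∎

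**Result 6.** Call $(Z_1(\theta_r),\dots,Z_B(\theta_r))\in\mathbb R^B$ the *simulated vector* of sub-test $r$. We build a process whose maximum rarely exceeds $c$, but whose simulated vectors fill a large ball. We then hide a group of strongly correlated sub-tests inside that ball.

Put $y=\sqrt{B/2}$ and $\eta=B^{-1/2}$. Choose $t,u\in(0,1)$ such that
$$P(t\chi_{B+1}\ge\eta)\le p/2,\qquad (y+5\eta)/\sqrt{1-u^2}\le y+6\eta.$$
For a large integer $d$, let
$$w=\sqrt{2(1-t^2)\log d},\qquad c=w+\eta,\qquad \mathcal K=\{x\in\mathbb R^B:|x|\le w-\eta\}.$$

*The background sub-tests.* Let $g\in\mathbb R^d$ and $h\in\mathbb R^{B+1}$ be independent standard normal vectors. To each label $(j,e)$, with $j\le d$ and $e$ a unit vector in $\mathbb R^{B+1}$, attach the standard normal variable
$$\sqrt{1-t^2}\,g_j+t\langle e,h\rangle.$$
For large $d$, the probability that any of these reaches $c$ is at most
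$$d\,\Phi\big(-\sqrt{2\log d}\big)+p/2\le p. \tag{S.9}$$

The simulated vector of label $(j,e)$ is $\sqrt{1-t^2}\,G_j+tHe$. Here $G_1,\dots,G_d\in\mathbb R^B$ and $H\in\mathbb R^{B\times(B+1)}$ have independent standard normal entries. Given $\Xi=(G_1,\dots,G_d,H)$, a uniformly random label produces a simulated vector with a Lebesgue density $q$.

We claim that, for large $d$,
$$P(q>0\text{ on }\mathcal K)\ge1-\delta/2. \tag{S.10}$$
Choose $\rho\in(0,\eta)$, independently of $d$, so that the $B$-th singular value of $tH$ exceeds $\rho$ with probability at least $1-\delta/4$. On that event, $q>0$ within distance $\rho$ of every point $\sqrt{1-t^2}\,G_j$.

Cover $\mathcal K$ by $O(w^B)$ balls of radius $\rho/2$ centered in $\mathcal K$. Each ball lies within distance $w-\eta/2$ of the origin. It therefore contains $\sqrt{1-t^2}\,G_1$ with probability at least $\kappa d^{-1}e^{\eta w/2}$, where $\kappa>0$ does not depend on $d$. The probability that some ball contains none of the $d$ points is $O\big(w^B\exp(-\kappa e^{\eta w/2})\big)$, which tends to zero. This proves (S.10).

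*The hidden sub-tests.* For large $d$, choose an integer $M$ such that
$$r:=u\sqrt{2\log M}\in[w-y-3\eta,\ w-y-2\eta].$$
Independently of $(g,h)$, let
$$Z'_k=\sqrt{1-u^2}\,\xi_0+u\xi_k,\qquad k=1,\dots,M,$$
with independent standard normals $\xi_0,\dots,\xi_M$. Their simulated vectors are $\sqrt{1-u^2}\,W_0+uW_k$, with independent standard normal $W_0,\dots,W_M\in\mathbb R^B$.

As $d\to\infty$, both $u\max_{k\ge1}\xi_k-r$ and $u\max_{k\ge1}|W_k|-r$ tend to zero in probability. Hence, for large $d$,
$$P\big(\max_kZ'_k\ge c\big)\ge\tfrac12\Phi(-y-6\eta)\ge\frac{e^{-B/4}}{C\sqrt B}. \tag{S.11}$$
Likewise, the probability $\beta$ that all $M$ simulated vectors lie in $\mathcal K$ satisfies
$$\beta\ge\tfrac12P(\chi^2_B\le B/2)\ge\frac{(B/4)^{B/2}e^{-B/4}}{2\,\Gamma(B/2+1)}\ge\frac{2^{-B/2}e^{B/4}}{C\sqrt B}. \tag{S.12}$$
Fix $d$ and $M$ so that (S.9)–(S.12) hold.

*The two mixtures.* Take $R=Mn$ sub-tests, arranged in $M$ groups of size $n$. Under $P_0$, assign them independent uniform labels. Under $P_1$, do the same, and then replace one uniformly chosen member of group $k$ by $Z'_k$, for each $k$. Both laws are mixtures over correlation matrices.

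Let $x_{ki}$ be the simulated vector of member $i$ of group $k$. For $\omega\in\mathbb R^B$, let $f_\omega$ be the density of $N(\sqrt{1-u^2}\,\omega,u^2I)$. Comparing densities given $\Xi$ shows that $P_1(E)\ge E_0[L_n1_E]$, where
$$L_n=E_\omega\prod_{k=1}^M\frac1n\sum_{i=1}^n\frac{f_\omega(x_{ki})}{q(x_{ki})},\qquad\omega\sim N(0,I_B).$$

Under $P_0$ and given $\Xi$, the $x_{ki}$ are independent with density $q$. On the event in (S.10), the strong law, Fubini's theorem and Fatou's lemma give, almost surely,
$$\liminf_{n\to\infty}L_n\ge E_\omega\Big(\int_{\mathcal K}f_\omega\Big)^M=\beta.$$
We can therefore choose $n$, independently of the rule, with $P_0(L_n\ge\beta/2)\ge1-\delta$. Then
$$P_1(E)\ge\frac\beta2\{P_0(E)-\delta\}.$$

Average (S.6) over the correlation matrices that make up $P_1$, and use (S.11) and (S.12). This gives $P_0(E)\le\delta+CB2^{B/2}\alpha$. Some correlation matrix in the mixture $P_0$ satisfies the same bound, and it has $p(c)\le p$ by (S.9). ∎

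### S.4 Proof of Result 7

(a) For small $\alpha$, we have $B\le4\log_2(1/\alpha)$, and hence $p^{2/B}\le2^{-K/2}$. Choose $K$ so that
$$(1+\gamma/2)\log_2\big(2-2^{-K/2}\big)>1.$$
Then $B^5H_B(p)=o(\alpha)$, and (3.2) gives the first claim. For the second, apply Result 6 with $\delta\to0$, noting that $B2^{B/2}\alpha\le B\alpha^{\gamma/2}\to0$.

(b) In this range, $p\ge B^{-B/2}$ eventually. With probability tending to one, (3.2) gives $\hat\pi(c)\le CB^5H_B(p)$. On the problems of Result 5, with probability tending to one, (4.1) gives $\pi(c)>B^{-7}H_B(p)$.

We have $\log(1/p)=z^2/2+O(\log z)$. The Lipschitz property in Section S.2 then gives
$$-\log H_B(p)=z_B^2/2+O(\log z).$$
Also $z_B$ is of order $z$, $\log B=O(\log z)$, and $\Phi^{-1}(1-q)=\sqrt{2\log(1/q)}+o(1)$ as $q\to0$. Both significance bounds follow. The last claim follows from the expansion $z_B^2=z^2-z^4/B+O(z^6/B^2)$.

(c) Suppose that $B/z^4\to\infty$, and fix $x,s>0$. At $a=pe^{-x}$, the quantity $\Delta$ of Result 4 tends to zero. Results 2 and 4 give
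$$\limsup P(\hat p\le pe^{-x})\le e^{-sx}.$$
Since $s$ is arbitrary, this probability tends to zero for every $x>0$. Together with $E\hat p=p$, this implies $\hat p/p\to1$ in $L^1$. Then (3.1) gives $\hat\pi/p\to1$ in probability.

Conversely, consider one centered normal coordinate, with $S(Z)=Z$ and threshold $c=z$. Let its variance be either $1$ or $1+2/z^2$. The ratio of the two p-values tends to $e$. The Hellinger affinity of the two laws is $1-O(z^{-4})$, so the affinity of $B=O(z^4)$ independent copies stays bounded away from zero. An estimator with vanishing relative error under both laws would distinguish them with probability tending to one, which is impossible. ∎
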